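\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\D}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Semiclassical Dirichlet to Neumann map for cubic NLS]{On the Semiclassical Dirichlet to Neumann Map for the Cubic NLS Equation on the Half-Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unified transform for the cubic NLS equation on the half-line needs the Neumann value, which is unknown in the Dirichlet problem. For the defocusing equation with small dispersion $\eps$, zero initial data and Dirichlet data $H(t)e^{iS(t)/\eps}$, Miller and Qin proposed an explicit local approximation of this value. We prove that, for smooth data, the true solution obeys their formula uniformly on any bounded time interval, whether or not it breaks in the interior, and we give a complete asymptotic expansion. We show that their inequality between wave number and amplitude is sharp. We also prove the corresponding expansion for the focusing equation, with no analyticity assumption. The main tool is the momentum identity used by Antonopoulou and Kamvissis, which we localise in the spectral parameter.
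\end{abstract}

\maketitle

\section{Introduction}

Since the work of Lax and Levermore \cite{LL}, much has been learnt about the small dispersion limit of integrable equations on the whole line. For the cubic nonlinear Schr\"odinger equation (NLS) we mention \cite{JLM} in the defocusing case and \cite{KMM} in the focusing case. These works rest on the scattering transform, so they can follow the solution after it has broken into rapid oscillations.

A second approach uses energy estimates; see G\'erard \cite{Ge} and Grenier \cite{Gr}, and \cite{CR}, \cite{GZ} for domains with a boundary. It does not need integrability, but it stops when the solution of the limiting Euler equations loses regularity. In the focusing case the limiting equations are elliptic, and analytic data are required.

On the half-line, the scattering transform is replaced by the unified transform of Fokas \cite{F}, \cite{FIS}. Its input includes both the Dirichlet and the Neumann value, although only one of them can be prescribed. A semiclassical analysis must therefore begin by finding the Neumann value. The first such analysis \cite{K} relies on an assumption about it.

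In this paper we study the equation
\begin{equation}\label{nls}
i\eps q_t+\eps^2q_{xx}-2\lambda|q|^2q=0,\qquad x>0,\quad 0<t\le T,
\end{equation}
with $\lambda=1$ (defocusing) or $\lambda=-1$ (focusing), and the data
\begin{equation}\label{data}
q(x,0)=0,\qquad q(0,t)=Q(t):=H(t)e^{iS(t)/\eps}.
\end{equation}
The functions $H,S$ are real, $C^\infty$ and independent of $\eps$, and $H$ vanishes to infinite order at $t=0$. By Carroll and Bu \cite{CB} there is a unique global solution. As the data are compatible to all orders, it is smooth and of Schwartz class in $x$, which is the setting of \cite{FIS}. We assume that
$$U(t):=\sqrt{-S'(t)-2\lambda H(t)^2}$$
is real and positive. This is the wave number of the outgoing plane wave with amplitude $H$ and frequency $S'$, so one expects that
\begin{equation}\label{MQ}
\eps q_x(0,t)\approx iU(t)H(t)e^{iS(t)/\eps}.
\end{equation}

Formula \eqref{MQ} was proposed by Miller and Qin \cite{MQ} for $\lambda=1$ and $U>2H$. Under analyticity and shape assumptions on the data, they inserted it into the Riemann--Hilbert problem and obtained a solution of \eqref{nls} whose initial and boundary values approach the prescribed ones as $\eps\to0$. This does not show that the solution of \eqref{nls}--\eqref{data} satisfies \eqref{MQ}, because the standard stability estimates lose a factor $e^{C/\eps}$. To our knowledge that question has remained open, and nothing has been proved for $\lambda=-1$. For data with asymptotically constant amplitude and frequency, the possible large-time boundary values are studied in \cite{BKS}, \cite{L}, \cite{LF}, \cite{FLQ}. There the behaviour of the Neumann value is either assumed or built into a constructed solution.

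Our starting point is the paper of Antonopoulou and Kamvissis \cite{AK}, which treats decaying data with $\eps=1$. They use the fact that $|q_x(0,t)|^2$ appears in the flux of momentum. Together with the mass and energy identities, this bounds the Neumann value in $L^2(0,t)$ with constants independent of $t$. Such uniformity is what we need, since $[0,T]$ has length $T/\eps$ on the natural time scale of \eqref{nls}. We apply the same idea to the \emph{error} in \eqref{MQ}. Once the solution breaks, its energy relative to a smooth profile need no longer be small. We therefore write the identity in spectral variables and leave out the part of the spectrum that the boundary has emitted.

Some other ingredients are also borrowed. The Riccati evolution of the Weyl function is classical \cite{SSR}. The contour evaluation of a relative energy is in the spirit of the sum rules of Killip and Simon \cite{KS}. Proposition \ref{coer} plays the role of a Kreiss symmetriser \cite{Kr}, and the separation of roots behind it is that of Briggs \cite{Br}.

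\subsection{Main results and Strategy}
Our hypothesis is that there is a constant $\kappa>0$ such that, on $[0,T]$,
\begin{equation}\label{hyp}
U-\kappa>2|H|\quad\text{if }\lambda=1,\qquad\qquad
\kappa(U-\kappa)>2H^2\quad\text{if }\lambda=-1.
\end{equation}
Sections 2 and 3 treat both signs together. We prove that, for every $N$ and uniformly on $[0,T]$,
\begin{equation}\label{main}
\eps q_x(0,t)=ie^{iS(t)/\eps}\sum_{j=0}^N\eps^jp_j(t)+\mathcal O(\eps^{N+1}).
\end{equation}
Each $p_j(t)$ depends only on finitely many derivatives of $H$ and $U$ at $t$, and
\begin{equation}\label{p01}
p_0=UH,\qquad p_1=i\,\frac{2UH'-HU'}{4(U^2-\lambda H^2)}.
\end{equation}
There is no restriction on $T$ or on the shape of the data.

For the defocusing NLS, \eqref{hyp} is the condition $U>2|H|$ of \cite{MQ}. In Section 4 we show that the constant $2$ cannot be lowered. Section 5 concerns the focusing NLS, and Section 6 contains our conclusions.

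The steps of the proof are as follows.
\begin{enumerate}
\item We compare the Weyl function of the solution with that of the plane wave, and we solve the resulting equation formally (Proposition \ref{formal}).
\item We write the momentum identity for the error. The emitted part of the spectrum is avoided by a complex contour, which produces a memory term.
\item We prove that the momentum flux plus the memory term is coercive (Proposition \ref{coer}). This gives \eqref{main} in $L^2(0,T)$ (Theorem \ref{thmL2}).
\item A crude $H^2$ bound, proved in the Appendix, makes the estimate uniform (Theorem \ref{thmsup}).
\item For sharpness (Theorem \ref{sharp}) we use the pseudoconformal identity of \cite{AK}.
\end{enumerate}

\section{The Weyl function}

In Sections 2 and 3 we assume \eqref{hyp}. The positive constants $c,C$ may depend on $H,S,T,\kappa,N$, but not on $\eps$. We write $\|\cdot\|$ and $\|\cdot\|_4$ for the $L^2$ and $L^4$ norms in $x$, and $\langle k\rangle=1+|k|$. We define $p$ and $r$ by
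$$\eps q_x(0,t)=ip(t)e^{iS(t)/\eps},\qquad p=UH+r.$$

Equation \eqref{nls} is the compatibility condition of
$$
\eps\psi_x=\begin{pmatrix}\frac{ik}2&q\\ \lambda\bar q&-\frac{ik}2\end{pmatrix}\psi,\qquad
\eps\psi_t=\begin{pmatrix}-\frac{ik^2}2-i\lambda|q|^2&-kq+i\eps q_x\\
-\lambda(k\bar q+i\eps\bar q_x)&\frac{ik^2}2+i\lambda|q|^2\end{pmatrix}\psi.
$$
We use the following standard facts; cf.\ \cite{FIS}. For $\im k\ge0$ there is a unique solution $\psi=e^{i(kx-k^2t)/2\eps}(a,b)^{\rm T}$ with $(a,b)\to(1,0)$ as $x\to\infty$. The vector $(a,b)$ never vanishes, is continuous in $(x,t,k)$ and is holomorphic in $\im k>0$. It has an asymptotic expansion in powers of $1/k$, which may be differentiated in $t$.

The Weyl function
$$\mu(t,k):=i\lambda e^{iS(t)/\eps}\,\frac{b(0,t,k)}{a(0,t,k)}$$
is thus continuous with values in the Riemann sphere, and meromorphic in $k$. For fixed $\eps$, uniformly in $t$,
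\begin{equation}\label{muinf}
\mu=\frac Hk+\mathcal O(k^{-2}),\qquad \mu_t=\frac{H'}k+\mathcal O(k^{-2})\qquad\text{as }k\to\infty .
\end{equation}
The $t$-equation at $x=0$, with $S'=-U^2-2\lambda H^2$, gives
\begin{align}
\eps\mu_t&=-i(k+U)\big[H-(k-U)\mu+\lambda H\mu^2\big]-i(\bar r+\lambda r\mu^2),\label{ric}\\
\eps\partial_t\log a(0,t,k)&=-i\lambda H^2+i\lambda(kH+p)\mu.\label{loga}
\end{align}

Let
$$\zeta=\sqrt{(k-U)^2-4\lambda H^2},\qquad \Omega=(k+U)\zeta,\qquad \mu_0=\frac{2H}{k-U+\zeta}.$$
The root is cut along the segment between its zeros, and $\zeta\sim k$ at infinity. Off the cut, $|\mu_0|<1$ and $\mu_0$ annihilates the square bracket in \eqref{ric}.

The function $\mathcal P:=\Omega^2$ is a real monic quartic in $k$ with no cubic term, and
$$\mathcal P_k=4(k+U)g(k),\qquad g(k):=k(k-U)-2\lambda H^2.$$
By \eqref{hyp}, for either sign, the cut lies in $\re k>\kappa$, and
\begin{equation}\label{signs}
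U-\kappa\ge c,\qquad g(\kappa)\le-c,\qquad \zeta(k)\le-c\quad\text{for real }k\le\kappa.
\end{equation}

Let $\Lambda$ be a large constant. For $\rho\ge\Lambda$, let $\gamma_\rho$ be the polygonal path through $\kappa$, $\kappa+i\Lambda$, $\rho+i\Lambda$, $\rho$, in this order. Set
$$\D:=\{\im k\ge0\}\setminus\{\kappa<\re k<\Lambda,\ \im k<\Lambda\}.$$
We take $\Lambda$ so large that the cuts, for all $t\in[0,T]$, stay away from $\D$.

\begin{lemma}\label{geom}
If $\Lambda$ is large enough, the following hold for all $t\in[0,T]$.
\begin{enumerate}
\item $\Omega$ is real on $\D\cap\mathbb R$, and $\im\Omega\ge c\im k$ on $\gamma_\Lambda\cup\gamma_{\Lambda+1}$.
\item If $\omega^2>\mathcal P(\kappa)$, then $\mathcal P-\omega^2$ has exactly one zero in $\re k\ge\kappa$. It is real, and $\mathcal P_k>0$ there.
\item If $0<\omega^2<\mathcal P(\kappa)$, then $\mathcal P-\omega^2$ has two zeros in $\{\re k>\kappa,\ |k|<\Lambda\}$. The other two are real and simple, with $k_-<-U<k_+<\kappa$ and $g(k_\pm)>0$.
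\end{enumerate}
\end{lemma}

\begin{proof}
For $y>0$, \eqref{signs} gives
\begin{equation}\label{line}
\im\mathcal P(\kappa+iy)=y\,\mathcal P_k(\kappa)-4\kappa y^3\le-cy.
\end{equation}
Since $\Omega(\kappa)<0$, continuity gives $\re\Omega<0<\im\Omega$ on this ray, and then $\im\Omega\ge cy/(2|\Omega|)$. For large $|k|$, $\Omega-k^2$ is a power series in $1/k$ with real coefficients. Hence $\im\Omega\ge(2\re k-C|k|^{-2})\im k$ there. This proves (1).

By \eqref{line}, the argument of $\mathcal P-\omega^2$ increases along the line $\re k=\kappa$ by $2\pi$ if $\omega^2>\mathcal P(\kappa)$, and by $0$ if $\omega^2<\mathcal P(\kappa)$. The number of zeros to the right of the line is therefore one in the first case and two in the second. A single zero must be real and simple, with $\mathcal P_k>0$. In the second case all zeros are bounded independently of $\Lambda$. As $\mathcal P(-U)=0$, there is a zero on each side of $-U$ in $(-\infty,\kappa)$. These are simple, so $(k_\pm+U)\mathcal P_k(k_\pm)>0$, that is, $g(k_\pm)>0$.
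\end{proof}

We measure the distance from the plane wave by
$$f:=\frac{\mu-\mu_0}{1-\lambda\mu_0\mu},\qquad k\in\D.$$
For $z=z_1+iz_2\in\mathbb C$ put
$$A[z]=\frac{k-U}{\zeta}z_1-iz_2,\qquad A^*[z]=\frac{k-U}{\zeta}z_1+iz_2,\qquad B[z]=\frac{4\lambda H}{\zeta}z_1,$$
and let $\beta=\big((k-U)H'+HU'\big)/\zeta^2$. Note that $A^*[z]=\overline{A[z]}$ on $\D\cap\mathbb R$.

\begin{lemma}
Wherever $|f|\le1$, we have
\begin{equation}\label{feq}
\eps f_t=i\Omega f-iA[r]-\eps\beta+\mathcal Q(r,f),
\end{equation}
where
$$\mathcal Q(r,f):=-iB[r]f+\lambda\big(\eps\beta-iA^*[r]\big)f^2.$$
Moreover $f=0$ at $t=0$, and $f,f_t=\mathcal O(k^{-2})$ as $k\to\infty$ for fixed $\eps$, uniformly in $t$.
\end{lemma}

\begin{proof}
We have $\mu=(f+\mu_0)/(1+\lambda\mu_0f)$, which is finite, and
$$\frac{\partial f}{\partial\mu}=\frac{(1+\lambda\mu_0f)^2}{1-\lambda\mu_0^2},\qquad
\frac{\partial f}{\partial\mu_0}=-\frac{1-\lambda f^2}{1-\lambda\mu_0^2}.$$
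The definition of $\mu_0$ gives
$$\frac{\mu_0}{1-\lambda\mu_0^2}=\frac H\zeta,\qquad
\frac{1+\lambda\mu_0^2}{1-\lambda\mu_0^2}=\frac{k-U}\zeta,\qquad
\frac{\partial_t\mu_0}{1-\lambda\mu_0^2}=\beta .$$
After multiplication by $\partial f/\partial\mu$, the square bracket in \eqref{ric} becomes $-\zeta f$, and $\bar r+\lambda r\mu^2$ becomes $A[r]+B[r]f+\lambda A^*[r]f^2$. This yields \eqref{feq}. The last assertions follow from \eqref{data} and \eqref{muinf}, since $\mu_0$ also satisfies \eqref{muinf}.
\end{proof}

Equation \eqref{feq} has the two unknowns $f$ and $r$. The requirement that $f$ have no pole determines both, to all orders.

\begin{prop}\label{formal}
There are smooth functions $p_j(t)$ and $f_j(t,k)$, $j\ge1$, vanishing at $t=0$, with the following properties. Each $f_j$ is holomorphic near $\D\cup\{\infty\}$ and is $\mathcal O(k^{-2})$. For every $N\ge1$, the sums
$$r^N=\sum_{j=1}^N\eps^jp_j,\qquad f^N=\sum_{j=1}^N\eps^jf_j$$
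satisfy \eqref{feq} on $\D$ up to an error bounded by $C\eps^{N+1}\langle k\rangle^{-2}$. The function $p_1$ is given by \eqref{p01}.
\end{prop}

\begin{proof}
The terms of order $\eps^j$ in \eqref{feq} give
$$\Omega f_j=A[p_j]+h_j.$$
Here $h_1=-i\beta$, and for $j\ge2$ the function $h_j$ is built from $\partial_tf_{j-1}$ and from the terms of $\mathcal Q$, which involve only lower indices. Each $h_j$ is holomorphic near $\D\cup\{\infty\}$. The only zero of $\Omega$ there is the simple zero $k=-U$. At this point
$$A[z]=U(U^2-\lambda H^2)^{-1/2}z_1-iz_2,$$
which is an invertible real-linear function of $z$. So there is a unique $p_j$ for which $A[p_j]+h_j$ vanishes at $k=-U$, and division by $\Omega$ defines $f_j$. For $j=1$ we find $p_1=-i\beta(-U)$, which is \eqref{p01}. By induction all these functions vanish to infinite order at $t=0$, as $\beta$ does. Every term of the error contains a factor $f_j$ or $\partial_tf_N$, which gives the bound.
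\end{proof}

\section{General estimates}

We introduce the weight
$$w(t,k):=(k-\kappa)\zeta,$$
which is nonnegative on $\D\cap\mathbb R$.

\begin{remark}
For the linear equation with $H=0$, the function $f$ is a multiple of the Fourier transform of $\bar q$, and $w=k^2-(\kappa+U)k+\kappa U$. Then $\int w|f|^2dk$ is a combination of energy, momentum and mass, and its flux is a negative multiple of $|q_x(0,t)|^2$. This is the mechanism of \cite{AK} that we shall imitate.
\end{remark}

Let $\chi=1$ on $(-\infty,\kappa]\cup[\Lambda+1,\infty)$, $\chi=0$ on $(\kappa,\Lambda)$, and $\chi(k)=k-\Lambda$ on $[\Lambda,\Lambda+1]$. We also write
$$\int_\Gamma\Phi:=\int_{\gamma_{\Lambda+1}}(\Lambda+1-k)\Phi\,dk-\int_{\gamma_\Lambda}(\Lambda-k)\Phi\,dk.$$
If $\Phi$ is continuous on $\D$ and holomorphic inside, Cauchy's theorem shows that this is the mean of $\int_{\gamma_\rho}\Phi\,dk$ over $\rho\in[\Lambda,\Lambda+1]$.

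In $\int_\Gamma w\Phi$, the factors multiplying $\Phi$ vanish at the ends of the paths and are bounded by $C\im k$. So Lemma \ref{geom}(1) gives, for $s'\le s$,
\begin{equation}\label{kernel}
\Big|\frac1\eps\int_\Gamma w\,e^{\frac i\eps\int_{s'}^s\Omega\,dt}\,\Phi\Big|
\le\frac C\eps\Big(1+\frac{s-s'}\eps\Big)^{-2}\sup|\Phi|.
\end{equation}
The kernel on the right has an $L^1$ norm independent of $\eps$.

For $z\in L^2(0,t)$ we write $\|z\|_t$ for its norm, and we define
\begin{align*}
\mathcal M_t[z]:={}&2\pi\int_0^t(\kappa+U)|z|^2ds\\
&+\frac2\eps\re\int_0^t\!\!\int_0^s\!\int_\Gamma\big(wA^*[z]\big)(s)\,e^{\frac i\eps\int_{s'}^s\Omega\,dt}\,A[z](s')\,ds'\,ds .
\end{align*}
The first term will be the momentum flux, and the second is the memory term.

\begin{prop}\label{coer}
There is $c_0>0$ such that $\mathcal M_t[z]\ge c_0\|z\|_t^2$ for all small $\eps$, all $t\le T$ and all $z\in L^2(0,t)$.
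\end{prop}

\begin{proof}
We first freeze $H$ and $U$ at their values at some time. By scaling we may then take $\eps=1$. Extend $z$ by zero, and let $\hat z=(\hat z_1,\hat z_2)$ be the Fourier transform of $(z_1,z_2)$, with kernel $e^{-i\omega s}$. Put $J=\im(\overline{\hat z_1}\hat z_2)$ and $\alpha=(k-U)/\zeta$. By Plancherel's theorem, the memory term equals
$$\frac1\pi\re\int_{\mathbb R}\int_\Gamma w\,\frac{\alpha^2|\hat z_1|^2+|\hat z_2|^2+2\alpha J}{i(\omega-\Omega)}\,d\omega .$$
The functions $|\hat z_j|^2$ are even in $\omega$, and $J$ is odd. Averaging over $\pm\omega$ therefore removes the square root, and we obtain
$$-\frac1\pi\int_{\mathbb R}\im\int_\Gamma\Psi\,d\omega,\qquad \Psi(k):=\frac{(k-\kappa)\Pi(k)}{\mathcal P(k)-\omega^2},$$
where $\Pi$ is the real cubic polynomial
$$\Pi(k)=(k+U)\big[(k-U)^2|\hat z_1|^2+\zeta^2|\hat z_2|^2\big]+2\omega(k-U)J.$$

We close each path by its mirror image and apply the residue theorem, discarding finitely many values of $\omega$. This gives
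$$\mathcal M_t[z]=\int_{\mathbb R}\sigma(\omega)\,d\omega,\qquad
\sigma(\omega)=(\kappa+U)|\hat z|^2+\sum\theta_j\operatorname*{Res}_{k_j}\Psi .$$
The sum is over the zeros $k_j$ of $\mathcal P-\omega^2$ with $\re k_j>\kappa$. By Lemma \ref{geom}, each of them either lies inside the smaller rectangle, in which case $\theta_j=1$, or is real, in which case $\theta_j=1-\chi(k_j)\ge0$.

At a real zero $k_j\neq-U$ we have $(k_j+U)\Pi(k_j)=|(k_j^2-U^2)\hat z_1-i\omega\hat z_2|^2$. If the zero is simple, it follows that
\begin{equation}\label{res}
\operatorname*{Res}_{k_j}\Psi=\frac{k_j-\kappa}{4g(k_j)}\,\Big|(k_j-U)\hat z_1-\frac{i\omega}{k_j+U}\hat z_2\Big|^2 .
\end{equation}

Suppose that $\omega^2>\mathcal P(\kappa)$. By Lemma \ref{geom}(2) there is one term in the sum, and \eqref{res} shows that it is nonnegative. Hence $\sigma\ge(\kappa+U)|\hat z|^2$.

Suppose now that $0<\omega^2<\mathcal P(\kappa)$. Expansion at infinity shows that the sum of all residues of $\Psi$ is $-(\kappa+U)|\hat z|^2$. So Lemma \ref{geom}(3) and \eqref{res} give
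$$\sigma=\sum_\pm\frac{\kappa-k_\pm}{4g(k_\pm)}\,\Big|(k_\pm-U)\hat z_1-\frac{i\omega}{k_\pm+U}\hat z_2\Big|^2 .$$
The points $k_\pm$ are bounded and $g(k_\pm)>0$, while $g(\kappa)\le-c$. Thus $\kappa-k_\pm\ge c$, and both coefficients are bounded below. The numbers $\omega/(k_\pm+U)$ have opposite signs and moduli $|\zeta(k_\pm)|$. The determinant of the two linear forms therefore has modulus
$$|k_--U|\,|\zeta(k_+)|+|k_+-U|\,|\zeta(k_-)|\ge c,$$
by \eqref{signs}. Their coefficients are bounded, so $\sigma\ge c|\hat z|^2$ in this case too. Consequently the frozen form is at least $2c_0\|z\|_t^2$, with $c_0$ independent of the time of freezing.

We return to variable coefficients. Fix $\ell\ge2$. Cut $[0,t]$ into intervals $I$ by a grid of mesh $\ell\eps$, and let $z_I=z1_I$. Freezing the coefficients at a point of $I$ changes the kernel of the memory term on $I\times I$ by at most $C\ell^2$. Hence
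$$\mathcal M_t[z_I]\ge(2c_0-C\ell^3\eps)\|z_I\|_t^2 .$$
Now sum over $I$ and average over all translates of the grid. On the left we obtain $\mathcal M_t[z]$, except that the kernel of the memory term is multiplied by $(1-(s-s')/\ell\eps)_+$. By \eqref{kernel} and Young's inequality, this factor changes the form by at most $C\ell^{-1}\log\ell\,\|z\|_t^2$. It remains to choose $\ell$ large and then $\eps$ small.
\end{proof}

We can now prove the main estimate.

\begin{theorem}\label{thmL2}
Assume \eqref{hyp} and let $N\ge2$. For all small $\eps$,
$$\|r-r^N\|_{L^2(0,T)}\le C\eps^{N+1/2},\qquad \sup_{[0,T]\times\D}|f|\le C\eps .$$
\end{theorem}

\begin{proof}
Put $z=r-r^N$ and $F=f-f^N$. Let $t_*$ be the supremum of the times $t\le T$ such that
\begin{equation}\label{boot}
\|z\|_t\le\eps^2,\qquad |f|\le1\ \text{ on }[0,t]\times\D.
\end{equation}
As a map into the Riemann sphere, $f$ is continuous on the compact set $[0,T]\times(\D\cup\{\infty\})$, and it vanishes at $t=0$. So $t_*>0$, and it suffices to prove the theorem on $[0,t_*]$ with constants independent of $t_*$. Indeed, both bounds in \eqref{boot} are then strict, which forces $t_*=T$.

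On $[0,t_*]$ the function $F$ has no poles in $\D$. It vanishes at $t=0$ and satisfies
\begin{equation}\label{Feq}
\eps F_t=i\Omega F-iA[z]+\mathcal R,
\end{equation}
where $\mathcal R$ is $\mathcal Q(r,f)-\mathcal Q(r^N,f^N)$ plus the error of Proposition \ref{formal}. Since $\re p_1=0$, we have $|B[r^N]|\le C\eps^2$. Therefore
\begin{equation}\label{Rb}
|\mathcal R|\le C|z||f|+C\eps(\eps+|f|)|F|+C\eps^{N+1}\langle k\rangle^{-2}.
\end{equation}

On $\partial\D$ we have $\im\Omega\ge0$. There, Gronwall's lemma applied to \eqref{Feq} gives
\begin{equation}\label{Fsup}
|F(t,k)|\le C\big(\eps^{-1}\|z\|_t+\eps^N\big)\le C\eps .
\end{equation}
By the maximum principle this holds in all of $\D$. In particular $|f|\le C\eps$, which is the second assertion.

For the first assertion, we consider
$$\mathcal E(t):=\eps\int_{\mathbb R}\chi\,w\,|F|^2dk .$$
It is finite and differentiable, because $F$ and $F_t$ are $\mathcal O(k^{-2})$. On the support of $\chi$, $\Omega$ is real and $|w_t|\le Cw$. Hence
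$$\mathcal E'\le C\mathcal E-2\int_{\mathbb R}\chi w\im\big(A^*[z]F\big)\,dk+2\int_{\mathbb R}\chi w|F||\mathcal R|\,dk .$$
Using $|f|\le|F|+C\eps\langle k\rangle^{-2}$ in \eqref{Rb}, we get
$$|\mathcal R|\le C(\eps+|z|)|F|+C(\eps|z|+\eps^{N+1})\langle k\rangle^{-2}.$$
Since $\chi w\langle k\rangle^{-4}$ is integrable, the Cauchy--Schwarz inequality yields
\begin{equation}\label{err1}
\int_{\mathbb R}\chi w|F||\mathcal R|\,dk\le C\Big(1+\frac{|z|}\eps\Big)\mathcal E+C\eps|z|^2+C\eps^{2N+1}.
\end{equation}

We compute the remaining integral exactly. For fixed $\eps$ and $t$, equation \eqref{Feq} shows that $\Omega F=A[z]+\mathcal O(k^{-2})$ as $k\to\infty$ in $\D$. Also $A^*[z]A[z]=|z|^2+\mathcal O(k^{-2})$. Thus
$$wA^*[z]F=|z|^2\Big(1-\frac{\kappa+U}k\Big)+\mathcal O(k^{-2}).$$
We integrate this function along $(-\infty,\kappa]\cup\gamma_\rho\cup[\rho,\infty)$ and close the path by a large semicircle. The constant term contributes nothing to the imaginary part. Averaging over $\rho\in[\Lambda,\Lambda+1]$, we obtain the localised momentum identity
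\begin{equation}\label{mom}
-2\int_{\mathbb R}\chi w\im\big(A^*[z]F\big)\,dk=-2\pi(\kappa+U)|z|^2+2\im\int_\Gamma wA^*[z]F .
\end{equation}

In the last term we substitute the Duhamel formula
$$F(s)=\frac1\eps\int_0^se^{\frac i\eps\int_{s'}^s\Omega\,dt}\big(-iA[z]+\mathcal R\big)(s')\,ds',$$
and we integrate \eqref{mom} over $(0,t)$. The terms not containing $\mathcal R$ add up to $-\mathcal M_t[z]$. By \eqref{Rb}, \eqref{Fsup} and $|f|\le C\eps$, we have for $s'\le t$
$$\sup_{\D}|\mathcal R(s')|\le C\big(\eps|z(s')|+\eps\|z\|_t+\eps^{N+1}\big).$$
By \eqref{kernel} and Young's inequality, the contribution of $\mathcal R$ is then at most $C\|z\|_t(\eps\|z\|_t+\eps^{N+1})$. Together with \eqref{err1}, this gives
$$\mathcal E(t)+\mathcal M_t[z]\le C\int_0^t\Big(1+\frac{|z|}\eps\Big)\mathcal E\,ds+C\eps\|z\|_t^2+C\eps^{2N+1}.$$
Proposition \ref{coer} lets us absorb the term $C\eps\|z\|_t^2$. By \eqref{boot}, $\int_0^t|z|\,ds\le C\eps^2$. Gronwall's lemma now gives $\mathcal E(t)+\|z\|_t^2\le C\eps^{2N+1}$, as required.
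\end{proof}

\begin{theorem}\label{thmsup}
Assume \eqref{hyp}. Then, for every $N\ge0$, the expansion \eqref{main} holds uniformly on $[0,T]$.
\end{theorem}

\begin{proof}
Let $z=r-r^{N'}$ with $N'$ large. By Theorem \ref{thmL2}, $p$ is bounded in $L^2(0,T)$. Proposition \ref{holder} of the Appendix then gives
$$|z(t)-z(s)|\le C\eps^{-M}|t-s|^{1/4},$$
with $M$ independent of $N'$. Let $\delta=\max|z|$. Since $z(0)=0$, we have $|z|\ge\delta/2$ on a subinterval of $[0,T]$ of length $c(\delta\eps^M)^4$. Hence $\delta^6\eps^{4M}\le C\|z\|_T^2\le C\eps^{2N'+1}$. For $N'$ large enough, $\delta\le C\eps^{N+1}$.
\end{proof}

\begin{remark}
The proof uses no information on the Weyl function inside the rectangle, where $f$ need not be small and may have poles. This is why breaking in the interior does not matter.
\end{remark}

\section{Defocusing NLS}

Let $\lambda=1$. If $U>2|H|$ on $[0,T]$, then \eqref{hyp} holds with any small $\kappa$. So Theorem \ref{thmsup} gives the following.

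\begin{theorem}\label{thmdef}
Let $q$ solve \eqref{nls}--\eqref{data} with $\lambda=1$, and suppose that $S'<-6H^2$ on $[0,T]$, that is, $U>2|H|$. Then \eqref{main} holds for every $N$. In particular,
$$\sup_{0\le t\le T}\big|\eps q_x(0,t)-iU(t)H(t)e^{iS(t)/\eps}\big|\le C\eps .$$
\end{theorem}

The limiting Euler flow is supersonic at the boundary as soon as $U>|H|$, so one might expect this weaker condition to be enough. The next theorem shows that it is not.

\begin{theorem}\label{sharp}
Let $\lambda=1$, and let the data \eqref{data} be given on $[0,\infty)$, with $H=0$ for $t\ge T_0$. Suppose that $U>|H|$ everywhere and that $U(t_1)<2|H(t_1)|$ for some $t_1$. Then there is a finite $T$ such that
$$\liminf_{\eps\to0}\big\|\eps q_x(0,\cdot)-iUHe^{iS/\eps}\big\|_{L^2(0,T)}>0 .$$
\end{theorem}

\begin{proof}
If not, there are sequences $T\to\infty$ and $\eps\to0$ along which $T^{1/2}\|r\|_{L^2(0,T)}\to0$. All limits below are taken along them, and constants do not depend on $T$.

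Let $\im k>0$ and $m=b/a$. The $x$-equation shows that $|\psi_1|^2-|\psi_2|^2$ decreases to zero, so $|m|<1$. It also gives
\begin{equation}\label{mx}
\eps m_x+ikm=\bar q-qm^2,\qquad \Theta(k):=\eps\log a(0,T,k)=-\int_0^\infty qm\,dx ,
\end{equation}
where $q$ and $m$ are taken at time $T$. We compute the limit of $\Theta$ in two ways, for $k$ in the unit disc $\Delta$ centred at $Ke^{i\pi/4}$, with $K$ large and fixed.

First, \eqref{ric} gives
$$\eps\partial_t(\mu-\mu_0)=i(k+U)\big[k-U-H(\mu+\mu_0)\big](\mu-\mu_0)-i(\bar r+r\mu^2)-\eps\partial_t\mu_0 .$$
Since $|\mu|,|\mu_0|<1$, the coefficient of $\mu-\mu_0$ has real part at most $-1$ on $[0,T_0]\times\Delta$. Hence $\mu-\mu_0\to0$ in $L^2(0,T_0)$. We integrate \eqref{loga}, using $2H\mu_0=k-U-\zeta$ and $\|r\|_{L^1(0,T)}\to0$, and obtain
\begin{equation}\label{Th0}
\Theta(k)\to\Theta_0(k):=\frac i2\int_0^{T_0}\big(k^2-U^2-2H^2-\Omega\big)\,dt,\qquad k\in\Delta.
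\end{equation}
The function $\Theta_0$ is holomorphic in the upper half-plane, and for real $k$
$$\re\Theta_0(k+i0)=\frac12\int_0^{T_0}(k+U)\sqrt{\big(4H^2-(k-U)^2\big)_+}\,dt .$$
The integrand is nonnegative because $U>|H|$. So the integral is positive for $U(t_1)-2|H(t_1)|<k<0$.

For the second computation we use the identities of \cite{AK}, rescaled. With $P=\eps q_x(0,t)$ and $Y(t)=\|(x+2i\eps t\partial_x)q\|^2+4t^2\|q\|_4^4$, they read
\begin{gather*}
\frac d{dt}\|q\|^2=2\im(P\bar Q),\qquad
\frac d{dt}\big(\|\eps q_x\|^2+\|q\|_4^4\big)=-2\re(P\,\eps\bar Q_t),\\
Y'=4t\|q\|_4^4-4\eps t\re(P\bar Q)-8t^2\re(P\,\eps\bar Q_t).
\end{gather*}
The boundary terms are bounded in $L^1(0,T_0)$ and vanish for $t\ge T_0$. Thus $\|q\|\le C$, $Y(T_0)\le C$, and $Y'\le Y/t$ for $t\ge T_0$. It follows that $Y(T)\le CT$. With $\xi=x/2T$, this means that at time $T$
\begin{equation}\label{pc}
\|\xi q+i\eps q_x\|^2+\|q\|_4^4\le C/T .
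\end{equation}

The inverse of $\eps\partial_x+ik$ on decaying functions is a convolution with a kernel of $L^1$ norm $1/\im k$. So \eqref{mx} and $|m|<1$ give $\|m\|_4\le C\|q\|_4$. The function $n=m+i\bar q/(k-\xi)$ satisfies
$$\eps n_x+ikn=-qm^2-\frac{\overline{\xi q+i\eps q_x}}{k-\xi}+\frac{i\eps\bar q}{2T(k-\xi)^2}.$$
We bound the first term on the right in $L^{4/3}$ and the others in $L^2$. By \eqref{pc} we get $|\int qn\,dx|\le CT^{-1/2}$, and therefore
$$\Theta(k)=i\int_0^\infty\frac{|q(x,T)|^2}{k-x/2T}\,dx+\mathcal O(T^{-1/2}).$$
Passing to a subsequence, we find a finite measure $\nu$ on $[0,\infty)$ such that $\Theta_0(k)=i\int(k-\xi)^{-1}d\nu(\xi)$. This holds on $\Delta$, hence in the whole upper half-plane. But then $\re\Theta_0(k+i0)=0$ for every $k<0$, a contradiction.
\end{proof}

\begin{remark}
Informally, the boundary emits the spectral interval $[U-2|H|,U+2|H|]$. If this contains negative values, part of the wave turns back once the forcing stops, and the Neumann value is no longer determined locally in time.
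\end{remark}

\section{Focusing NLS}

Let $\lambda=-1$. The plane wave is now modulationally unstable. Moreover $H$ is never analytic unless it vanishes identically, so the WKB results mentioned in the Introduction do not apply. Nevertheless, Section 3 gives the following.

\begin{theorem}\label{thmfoc}
Let $q$ solve \eqref{nls}--\eqref{data} with $\lambda=-1$. Suppose that there is a constant $\kappa>0$ with $\kappa(U-\kappa)>2H^2$ on $[0,T]$; this is so, for example, if $\min U^2>8\max H^2$. Then \eqref{main} holds for every $N$.

Moreover, for small $\eps$ and all $t\le T$, the function $a(0,t,\cdot)$ has no zeros in $\D$, and
$$\eps\log a(0,t,k)=\frac i2\int_0^t\big(k^2-U^2+2H^2-\Omega\big)\,ds+\mathcal O(\eps),$$
locally uniformly in $k\in\D$.
\end{theorem}

\begin{proof}
In the example take $\kappa=\frac12\min U$. The expansion is Theorem \ref{thmsup}. By Theorem \ref{thmL2}, $\mu=\mu_0+\mathcal O(\eps)$ on $\D$. In particular $\mu$ is finite there, so $a\neq0$. The last formula follows by integrating \eqref{loga}, since $2\lambda H\mu_0=k-U-\zeta$.
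\end{proof}

Thus all eigenvalues created by the forcing, which correspond to solitons, lie in a fixed rectangle in $\re k>\kappa$.

\begin{remark}
If $U$ is constant, the hypothesis reduces to $U^2>8H^2$, that is, to $S'<-6H^2$. Apart from the endpoint, this is the range in which Boutet de Monvel, Kotlyarov and Shepelsky \cite{BKS} found plane wave boundary values to be admissible for large times.
\end{remark}

\section{Conclusions}

Under condition \eqref{hyp}, the Dirichlet to Neumann map of the semiclassical cubic NLS is local in time to all orders in $\eps$. This holds on any bounded time interval and for both signs of the nonlinearity. In the defocusing case the condition is sharp, except possibly for the case of equality.

Some questions remain. Our data are switched on smoothly, so the square root onset of $H$ used in \cite{MQ} is not covered; it would require an additional initial layer. We have not proved that \eqref{hyp} is necessary in the focusing case. Finally, we have determined the boundary values only, and have not carried out the steepest descent analysis of the solution in the interior.

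\appendix
\section{On the pointwise estimate}

As in \cite{AK}, we differentiate the equation in time. Gronwall's lemma would now lose a factor $e^{C/\eps}$, so we use a modified energy of the kind found in \cite{PTV}.

\begin{prop}\label{holder}
Let $\lambda=\pm1$, and suppose that $\|p\|_{L^2(0,T)}\le C$. Then there is an absolute constant $M$ such that, for small $\eps$,
$$|p(t)-p(s)|\le\eps^{-M}|t-s|^{1/4},\qquad s,t\in[0,T].$$
\end{prop}

\begin{proof}
We pass to the variables $x/\eps$, $t/\eps$. The equation then has $\eps=1$, the time interval has length $T/\eps$, and $Q,Q_t,Q_{tt}$ are bounded. Write $P=q_x(0,t)$. The exponent $M$ may increase from line to line.

The mass and energy identities bound $\|q\|^2$ and $\|q_x\|^2+\lambda\|q\|_4^4$ by $C/\eps$. Since $\|q\|_4^4\le2\|q\|^3\|q_x\|$, we get $\|q\|_{H^1}\le\eps^{-M}$.

Let $v=q_t$ and $\varrho=|q|^2$. Then
$$iv_t+v_{xx}=2\lambda(\varrho v+\varrho_tq),\qquad \im(\bar vq)=2\lambda\varrho^2-\tfrac12\varrho_{xx}+|q_x|^2 .$$
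We multiply the first equation by $\bar v$, take imaginary parts and use the second. The result is
\begin{align*}
&\frac d{dt}\Big[\|v\|^2-\frac83\int_0^\infty\varrho^3dx-\lambda\|\varrho_x\|^2-2\im(\bar Q_tP)\Big]\\
&\qquad=-2\im(\bar Q_{tt}P)+2\lambda(\varrho_t\varrho_x)(0,t)+4\lambda\int_0^\infty\varrho_t|q_x|^2dx .
\end{align*}
Let $Z=1+\sup_t\|v\|$. The equation gives $\|q_{xx}\|\le\eps^{-M}Z$, so $\|q_x\|_{L^\infty}\le\eps^{-M}Z^{1/2}$. The last integral is at most
$$2\|q\|_{L^\infty}\|v\|\,\|q_x\|\,\|q_x\|_{L^\infty}\le\eps^{-M}Z^{3/2}.$$
All the other terms, except $\|v\|^2$, are bounded by $\eps^{-M}Z^{1/2}$. Integration in time gives $Z^2\le\eps^{-M}Z^{3/2}$, and so $Z\le\eps^{-M}$. By interpolation,
$$|P(t)-P(s)|\le C\|q(t)-q(s)\|^{1/4}\|q(t)-q(s)\|_{H^2}^{3/4}\le\eps^{-M}|t-s|^{1/4}.$$
Returning to the original variables and multiplying by the phase $e^{-iS/\eps}$ only changes $M$.
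\end{proof}

\end{document}
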